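# A short proof of the Kon'kov–Shishkov removability theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kon'kov and Shishkov gave integral conditions under which every weak solution of $\sum_{|\alpha|=m}\partial^\alpha a_\alpha(x,u)\ge f(x)g(|u|)$ in a punctured ball has a removable singularity. We give a short, self-contained proof. The stopping-time construction and case analysis of the original proof are replaced by computing the area of one plane region in two ways. The same argument also removes a homogeneity assumption on $g$ and gives the Keller–Osserman exponent $1/m$.

## 1. The theorem

Let $m,n\ge1$, and let $B_r\subset\mathbb R^n$ be the open ball of radius $r$ centred at $0$. Consider

$$\sum_{|\alpha|=m}\partial^\alpha a_\alpha(x,u)\ge f(x)\,g(|u|)\qquad\text{in }B_1\setminus\{0\}.\tag{1}$$

Here the $a_\alpha$ are Carathéodory functions with $|a_\alpha(x,\zeta)|\le A|\zeta|$, the function $f:B_1\to(0,\infty)$ is measurable, and $g:[0,\infty)\to[0,\infty)$ is convex and non-decreasing. Given $u$, write

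$$F=f\,g(|u|),\qquad T\varphi=(-1)^m\sum_{|\alpha|=m}a_\alpha(x,u)\,\partial^\alpha\varphi .$$

We call $u$ a *weak solution* of (1) if $u,F\in L^1(B_1\setminus B_r)$ for all $r\in(0,1)$ and

$$\int_{B_1}F\varphi\,dx\le\int_{B_1}T\varphi\,dx\tag{2}$$

for all non-negative $\varphi\in C_0^\infty(B_1\setminus\{0\})$. The singularity at zero is *removable* if $u,F\in L^1(B_1)$ and (2) holds for all non-negative $\varphi\in C_0^\infty(B_1)$.

Let $g^*(\xi)=\sup_{t\ge0}\,(\xi t-g(t)+g(0))$ be the Legendre transform of $g-g(0)$, and put $\gamma(\xi)=g^*(\xi)/\xi$.

**Theorem 1.** *Let $\lambda\ge1$ and $\sigma>1$. Let $\rho\ge0$ be measurable on $(0,1)$, and let $h>0$ be non-decreasing on $(0,\infty)$. Put*

$$p=\lambda(m-1)+1,\qquad q(r)=\rho(r)\operatorname*{ess\,inf}_{B_1\cap B_{\sigma r}\setminus B_{r/\sigma}}f .$$

*Assume that*

$$g(\varepsilon r^{m-n}t)\ge\varepsilon^\lambda\rho(r)h(t)\qquad(0<\varepsilon<1,\ 0<r<1,\ t>0),\tag{H1}$$

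$$\int_1^\infty\Big(\frac t{h(t)}\Big)^{1/p}\frac{dt}t<\infty,\tag{H2}$$

$$\int_0^1r^{n-1}q(r)\,dr=\infty,\tag{H3}$$

$$\int_{B_1}\gamma(1/f)\,dx<\infty.\tag{H4}$$

*Then every weak solution of (1) has a removable singularity at zero.*

This contains the main theorem of Kon'kov and Shishkov [7, Theorem 2.1]. They assume in addition that $g\in C^2$ with $g,g',g''>0$ on $(0,\infty)$. In the definition of $q$ they use the quotient $\operatorname{ess\,inf}f^\lambda/\operatorname{ess\,sup}f^{\lambda-1}$ over the same annulus. That quotient is at most $\operatorname{ess\,inf}f$, so their hypotheses imply ours.

### Previous work

The model result is that of Brezis and Véron [2]: isolated singularities of $\Delta u=|u|^{\lambda-1}u$ are removable when $n\ge3$ and $\lambda\ge n/(n-2)$. Kon'kov [5] gave integral criteria for second-order inequalities with general nonlinearities.

The only proof of [7, Theorem 2.1] that I know is the original one. After a cut-off estimate, it proceeds as follows.

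- It selects radii by a stopping rule: at each step either the mass of $F$ doubles or the radius drops by a fixed factor.
- It applies Jensen's inequality on the resulting shells and compares these shells with a second, geometric, sequence of radii.
- It obtains one of two different estimates at each scale and sums the two kinds separately.
- It uses an integral inequality from [4] to control one of the two sums.

The related papers [6, 8] also use doubling sequences. The criteria in [8] treat general singular sets, but they are limit conditions and do not recover [7, Theorem 2.1]. For example, they miss the borderline case $g(t)=t^\lambda$, $\lambda>1$, $f(x)=|x|^{\lambda(n-m)-n}/\log(e/|x|)$.

### What is new

The two sequences of radii, the two cases, their summation and the inequality from [4] are all replaced by the lemma in Section 2, which is one application of Tonelli's theorem. Sections 2 and 3 form the complete proof of Theorem 1 and use only textbook facts. Section 4 is a supplement, showing that the same proof gives a strictly stronger theorem in which $\lambda$ does not appear.

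The cut-off argument in Step 1 and the use of Jensen's inequality in Step 2 follow [7, 8], and are proved here in full. The lemma is an integrated relative of Borel's growth lemma for monotone functions [1, 3], which is not itself used.

## 2. One area, computed in two ways

**Lemma.** *Let $r_0,t_0>0$, and let $y:(0,r_0)\to[2t_0,\infty)$ be non-increasing. Let $w:(0,r_0)\to[0,1]$ and $\omega:(t_0,\infty)\to(0,\infty)$ be measurable. Suppose that*

$$y\big(re^{-\omega(t)}\big)\ge y(r)+2t\,w(r)\qquad\text{whenever }t_0<t\le y(r).\tag{3}$$

*Then*

$$\int_0^{r_0}\log\big(1+w(r)\big)\,\frac{dr}r\le\int_{t_0}^\infty\omega(t)\,\frac{dt}t .$$

*Proof.* The left side is the area, for the measure $\frac{dr}r\frac{dt}t$, of

$$R=\big\{(r,t):\ 0<r<r_0,\quad y(r)<2t\le(1+w(r))\,y(r)\big\}.$$

Let $(r,t)$ and $(r',t)$ both lie in $R$. Then $t_0<t\le y(r)$, so (3) gives

$$y(r')<2t\le y(r)+w(r)y(r)\le y(r)+2t\,w(r)\le y\big(re^{-\omega(t)}\big).$$

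Since $y$ is non-increasing, $\log r-\log r'<\omega(t)$. Hence the section of $R$ at height $t$ has $\frac{dr}r$-measure at most $\omega(t)$. Tonelli's theorem finishes the proof. ∎

## 3. Proof of Theorem 1

Suppose that $u$ is a weak solution whose singularity is not removable. Put $\ell=\min\{1/2,\log\sigma\}$. For $0<r<1/2$ and $0<\varepsilon\le\ell$, define

$$S=B_r\setminus B_{re^{-\varepsilon}},\qquad D(r,\varepsilon)=\frac1{(\varepsilon r)^m}\int_S|u|\,dx,\qquad E(r)=\int_{B_{1/2}\setminus B_r}F\,dx .$$

Positive constants $c,C$ may depend on $u$ and the data, but not on the variables $r,s,t,\varepsilon$.

We have $c\varepsilon r^n\le|S|\le C\varepsilon r^n$. Letting $\varepsilon\to1$ shows that (H1) also holds for $\varepsilon=1$. By inclusion of annuli,

$$q(s)\le\rho(s)\operatorname*{ess\,inf}_{B_r\setminus B_{r/\sigma}}f\qquad\text{for }r/\sigma<s<r\le1.\tag{4}$$

**Step 1: a lower bound on every small shell.** Take a standard smooth cut-off $0\le\psi\le1$ with $\psi=0$ on $B_{re^{-\varepsilon}}$, $\psi=1$ outside $B_r$, and $|\partial^\beta\psi|\le C(\varepsilon r)^{-m}$ for $|\beta|\le m$. For non-negative $\varphi\in C_0^\infty(B_1)$, test (2) with $\psi\varphi$. The Leibniz rule gives

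$$\int_{B_1}\psi F\varphi\,dx\le\int_{B_1}\psi\,T\varphi\,dx+C_\varphi D(r,\varepsilon).\tag{5}$$

If $\varphi=1$ on $B_{1/2}$, then $T\varphi$ vanishes there and so is integrable on $B_1$. Fixing one such $\varphi$, we get

$$E(r)\le C\big(1+D(r,\varepsilon)\big).\tag{6}$$

Suppose that $D(r_i,\varepsilon_i)\to0$ for some $r_i\to0$ and $\varepsilon_i\in(0,\ell]$. Then (6) gives $F\in L^1(B_1)$. By the definition of $g^*$ we have $|u|\le F+\gamma(1/f)$, so (H4) gives $u\in L^1(B_1)$. Dominated convergence in (5) now shows that the singularity is removable, contrary to assumption.

Hence there is $r_0\in(0,1/2)$ such that $D(r,\varepsilon)\ge c$ for all $r<r_0$ and $\varepsilon\le\ell$. Together with (6), this gives

$$D(r,\varepsilon)\ge c\,\big(1+E(r)\big)\qquad(0<r<r_0,\ 0<\varepsilon\le\ell).\tag{7}$$

**Step 2: Jensen's inequality.** Put $y(r)=2t_0(1+E(r))$. If the constant $t_0>0$ is small enough, (7) yields

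$$\frac1{|S|}\int_S|u|\,dx\ge\varepsilon^{m-1}s^{m-n}\,y(r)\qquad\text{for }r/\sigma<s<r<r_0,\quad 0<\varepsilon\le\ell .$$

Since $S\subset B_r\setminus B_{r/\sigma}$, Jensen's inequality followed by (H1) and (4) gives

$$\begin{aligned}
y(re^{-\varepsilon})-y(r)=2t_0\int_SF\,dx
&\ge c\,\varepsilon r^n\,g\big(\varepsilon^{m-1}s^{m-n}y(r)\big)\operatorname*{ess\,inf}_{B_r\setminus B_{r/\sigma}}f\\
&\ge c\,\varepsilon^p s^nq(s)\,h(y(r)).
\end{aligned}$$

Integrate against $ds/s$ over $(r/\sigma,r)$. With a fixed constant $b>0$, we obtain

$$y(re^{-\varepsilon})-y(r)\ge 2b\,Q(r)\,\varepsilon^p\,h(y(r)),\qquad\text{where }Q(r)=\int_{r/\sigma}^rs^{n-1}q(s)\,ds.\tag{8}$$

**Step 3: applying the lemma.** Since $h$ is positive and non-decreasing, (H2) gives, for $t>t_0$,

$$\Big(\frac t{h(t)}\Big)^{1/p}\le C\int_{t/2}^t\Big(\frac v{h(v)}\Big)^{1/p}\frac{dv}v\le C.\tag{9}$$

So we can fix $k>0$ such that $\omega(t)=(kt/h(t))^{1/p}\le\ell$ for all $t>t_0$. If $t_0<t\le y(r)$, then $\omega(t)^ph(y(r))\ge kt$. Thus (8) with $\varepsilon=\omega(t)$ gives (3) with $w=\min\{1,bkQ\}$. Since $w\le2\log(1+w)$, the lemma and (H2) give

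$$\int_0^{r_0}w(r)\,\frac{dr}r\le2\int_{t_0}^\infty\omega(t)\,\frac{dt}t<\infty.\tag{10}$$

**Step 4: the contradiction.** By (H1), $\rho(s)\le g(s^{m-n})/h(1)$. With (4), this shows that $Q$ is finite on $(0,1]$. The integral in (H3) therefore diverges at $0$, and

$$\sum_{j\ge0}Q(r\sigma^{-j})=\int_0^rs^{n-1}q(s)\,ds=\infty\qquad\text{for every }r\in(0,1].$$

A divergent series of finite non-negative terms still diverges when its terms are truncated at $1$. Hence

$$\int_0^{r_0}w(r)\,\frac{dr}r=\int_{r_0/\sigma}^{r_0}\ \sum_{j\ge0}w(r\sigma^{-j})\,\frac{dr}r=\infty .$$

This contradicts (10) and proves Theorem 1. ∎

## 4. Supplement: removing the parameter $\lambda$

A different choice of $\omega$ gives more.

**Theorem 2.** *Theorem 1 remains true if (H1) and (H2) are replaced by*

$$g(r^{m-n}t)\ge\rho(r)h(t)\qquad(0<r<1,\ t>0),\tag{H1$'$}$$

$$\int_1^\infty\Big(\frac t{h(t)}\Big)^{1/m}\frac{dt}t<\infty.\tag{H2$'$}$$

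These hypotheses are weaker. Indeed, (H1′) is (H1) at $\varepsilon=1$, and (H2) implies (H2′) because $p\ge m$ and $t/h(t)$ is bounded on $[1,\infty)$.

For $h=g$, condition (H2′) is the generalized Keller–Osserman condition of [6, 8]. For even $m$, $n\ge2$ and $f$ bounded outside each neighbourhood of $0$, it is necessary for all singularities of $\Delta^{m/2}u\ge f(x)g(u)$ at $0$ to be removable [9, Theorem 2.1]. For the Laplacian, sufficient conditions of the type in Theorem 2 are due to Kon'kov [5]; see the introduction of [9].

*Proof.* Steps 1 and 4 are unchanged. In Step 2, apply (H1′) with $t=\varepsilon^{m-1}y(r)$. In place of (8) we get

$$y(re^{-\varepsilon})-y(r)\ge2b\,Q(r)\,\varepsilon\,h\big(\varepsilon^{m-1}y(r)\big).$$

So (3) and (10) hold, again with $w=\min\{1,bkQ\}$, once we find $k>0$ and a measurable $\omega:(t_0,\infty)\to(0,\ell]$ such that

$$\omega(t)\,h\big(\omega(t)^{m-1}t\big)\ge kt,\qquad\int_{t_0}^\infty\omega(t)\,\frac{dt}t<\infty.\tag{11}$$

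As in (9), $t/h(t)$ is bounded on $(\ell^{m-1}t_0,\infty)$. Fix $k>0$ with $\ell\,h(\ell^{m-1}t)\ge kt$ for all $t>t_0$. The function $\varepsilon\mapsto\varepsilon h(\varepsilon^{m-1}t)$ is increasing and tends to $0$ as $\varepsilon\to0$. Hence

$$\{\varepsilon\in(0,1):\ \varepsilon h(\varepsilon^{m-1}t)<kt\}$$

is an interval with endpoints $0$ and $\eta(t)$, where $0<\eta(t)\le\ell$. The function $\omega=\min\{2\eta,\ell\}$ then satisfies the first condition in (11). For the second, Tonelli's theorem and the substitution $v=\varepsilon^{m-1}t$ give

$$\begin{aligned}
\int_{t_0}^\infty\eta(t)\,\frac{dt}t
&=\int_0^1\int_{\varepsilon^{m-1}t_0}^\infty\mathbf 1_{\{\varepsilon^m<kv/h(v)\}}\,\frac{dv}v\,d\varepsilon\\
&\le(m-1)\int_0^1\log\frac1\varepsilon\,d\varepsilon+\int_{t_0}^\infty\Big(\frac{kv}{h(v)}\Big)^{1/m}\frac{dv}v<\infty .\qquad∎
\end{aligned}$$

**Example.** Let $2\le m\le n$, and take

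$$g(t)=\int_0^t\big(\log(3+v)\big)^m\big(\log\log(3+v)\big)^{2m}dv,\qquad f(x)=\frac{|x|^{-m}}{\log(e/|x|)} .$$

Since $g$ is convex and $g(0)=0$, condition (H1′) holds with $\rho(r)=r^{m-n}$ and $h=g$. Condition (H2′) holds because $g(t)\asymp t(\log t)^m(\log\log t)^{2m}$ at infinity. Condition (H3) holds because $r^{n-1}q(r)\asymp1/(r\log(e/r))$. Condition (H4) holds because $1/f$ is bounded and $g$ is superlinear. So Theorem 2 applies.

Theorem 1 does not apply for any choice of $\lambda,\sigma,\rho,h$. To see this, assume (H1) and (H3), and fix $r$ with $\rho(r)>0$.

- If $\lambda=1$, then (H1) with $\varepsilon=1/t$ gives $h(t)\le Ct$ for $t>1$.
- If $\lambda>1$, then $p>m$, and (H1) gives $h(t)\le Cg(r^{m-n}t)\le Ct(\log t)^p$ for large $t$.

In both cases (H2) fails. Thus Theorem 2 is strictly stronger.
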